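\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\title{A $k$-wise Independent and Perturbative Counterexample\\
to the $0$-$1$-law for Random Walk in Random Environment,\\
with Finite Range of Dependence at Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $d\ge2$ and $k\ge1$ we construct a stationary, $\varepsilon$-perturbative environment on $\Z^d$ in which the random walk attains each of two opposite limiting velocities with positive probability. Any $k$ of its transition kernels are i.i.d., and two finite sets of sites are exactly independent once their distance exceeds a threshold that depends only on their cardinalities. In the plane, each velocity has probability $1/2$. Earlier uniformly elliptic counterexamples were mixing without a rate ($d=2$) or at a polynomial rate ($d\ge3$).
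\end{abstract}

\section{Random walk in random environment}

We first describe the model. Let $d\ge2$, and let $e_1,\dots,e_d$ be the standard basis of $\R^d$. We write $|\cdot|$ for the maximum norm, $\dist$ for the associated distance, and $\#A$ for the cardinality of $A$.

Let $S^d$ be the set of probability vectors on $\{\pm e_1,\dots,\pm e_d\}$. Its elements are called \emph{kernels}. The \emph{drift} of a kernel $\varpi$ is
\[
 b(\varpi)=(b_1(\varpi),\dots,b_d(\varpi)):=\sum_e\varpi(e)\,e .
\]
A \emph{random environment} is a family $\omega=(\omega_u)_{u\in\Z^d}$ of random kernels, defined under a probability measure $P$. It is \emph{uniformly elliptic} if all $\omega_u(e)$ are bounded below by a positive constant, and \emph{$\varepsilon$-perturbative} if they all lie within $\varepsilon$ of $\frac1{2d}$. It is a \emph{factor of i.i.d.} if it is a measurable, translation-equivariant function of an i.i.d.\ family indexed by $\Z^d$. Under $P_x^\omega$, the walk $(X_t)_{t\ge0}$ starts at $x$ and steps from $u$ to $u+e$ with probability $\omega_u(e)$. The averaged law is denoted by $PP_x^\omega$.

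The \emph{$0$-$1$-law} for directional transience is the assertion
\begin{equation}\label{01}
 PP_0^\omega(X_t\cdot\ell\to\infty)\in\{0,1\},\qquad \ell\in\R^d\setminus\{0\}.
\end{equation}
The question goes back to Kalikow \cite{Kal81}. Zerner and Merkl \cite{ZM01} proved \eqref{01} for elliptic i.i.d.\ environments in the plane; see also \cite{Zer07}. For $d\ge3$, two recent preprints give proofs of \eqref{01} for elliptic i.i.d.\ environments \cite{OAI26a} and for stationary, ergodic, uniformly elliptic environments with a finite range of dependence \cite{OAI26b}. Conditional laws of large numbers under Gibbsian mixing are proved in \cite{RA05,Guo14}.

On the negative side, \cite{ZM01,Zer07} contain ergodic planar counterexamples that are not uniformly elliptic. For $d\ge3$, Bramson, Zeitouni and Zerner \cite[Theorem 3]{BZZ06} found a uniformly elliptic one which is polynomially mixing. This means that, for some $\alpha>0$ and every finite $G$, bounded functions of $\omega|_G$ and of $\omega|_{G+s}$ have covariance $O(|s|^{-\alpha})$. For $d=2$, Heil \cite{Hei12} constructed an $\varepsilon$-perturbative counterexample which is mixing, with no rate given.

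We show that no rate of decay of these covariances implies \eqref{01}, in any dimension $d\ge2$. They can vanish for all large $|s|$. Moreover, the marginals of any fixed order can be those of an i.i.d.\ environment with a prescribed one-site law $\mu$. We only require that, for some $\kappa>0$,
\begin{equation}\label{mu}
 \mu\big(\varpi(e)\ge\kappa\text{ for all }e\big)=1,\qquad
 \mu\big(a'b_1>0,\ a''b_d>0\big)>0\quad\text{for all signs }a',a''\in\{+,-\}.
\end{equation}

\begin{thm}\label{main}
Let $d\ge2$ and $k\ge1$, and let $\mu$ be a probability measure on $S^d$ satisfying \eqref{mu}. There is a random environment $\omega$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It is a factor of i.i.d., and in particular stationary and mixing.
\item The kernels at any $k$ distinct sites are independent with law $\mu$.
\item For every $n$ there is $r(n)<\infty$ such that $\omega|_A$ and $\omega|_B$ are independent whenever $\#A+\#B\le n$ and $\dist(A,B)>r(n)$.
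\item For every $\alpha\in(0,1)$ there is $C_\alpha<\infty$ such that, for finite $A$, arbitrary $B$ disjoint from $A$, and measurable functions $\Phi,\Psi$ bounded by $1$,
\[
 \big|\Cov\big(\Phi(\omega|_A),\Psi(\omega|_B)\big)\big|\le C_\alpha\,\#A\,\dist(A,B)^{-\alpha}.
\]
\item There are deterministic $v_+,v_-\in\R^d$ with $v_-\cdot e_1<0<v_+\cdot e_1$ such that, $P$-a.s.,
\[
 P_0^\omega(X_t/t\to v_+)>0\quad\text{and}\quad P_0^\omega(X_t/t\to v_-)>0 .
\]
If $d=2$, these two probabilities add up to one.
\end{enumerate}
\end{thm}

\begin{cor}\label{pert}
Let $d\ge2$, $k\ge1$ and $0<\varepsilon<\frac1{2d}$. There is an $\varepsilon$-perturbative environment, with kernels taking four values, that satisfies \textup{(i)--(v)} with $v_\pm=\pm2\varepsilon e_1$. If $d=2$, then
\[
 PP_0^\omega(X_t/t\to2\varepsilon e_1)=PP_0^\omega(X_t/t\to-2\varepsilon e_1)=\tfrac12 .
\]
\end{cor}

In this environment \eqref{01} fails for every $\ell$ with $\ell\cdot e_1\neq0$. Taking $\ell=(1,\dots,1)$, we recover the main theorem of \cite{Hei12} and Theorem 3 of \cite{BZZ06}, with much stronger independence.

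Property (iii) differs from finite range dependence only in that $r$ may depend on $n$. By \cite[Theorem 1.1]{OAI26b}, this difference cannot be removed when $d\ge3$. That result is not used in our proofs. Our $r(n)$ grows very fast, and we do not determine its optimal growth.

\begin{proof}[Proof of Theorem \ref{main}, and plan of the article]
Section \ref{sec:constr} introduces hidden streets, arranges them in independent layers, and defines $\omega$. Section \ref{sec:prop} describes the layers near the origin. It also proves (i) in Subsection \ref{sec:stat} and (ii)--(iv) in Subsection \ref{sec:mix}. Section \ref{sec:walk} treats the walk. The first assertion of (v) is proved in Subsection \ref{sec:proof}. The planar assertion and Corollary \ref{pert} are proved in Subsection \ref{sec:plane}.
\end{proof}

Several ideas come from earlier work. Two-way streets with four lanes, in a hierarchy where higher levels take precedence, are from \cite{Hei12}. That paper builds in turn on the insulated rays of \cite{BZZ06} and on the percolation models of H\"aggstr\"om and Mester \cite{HM09}. Benjamini, Gurel-Gurevich and Peled \cite{BGP12} showed that $k$-wise independent percolation can have an infinite cluster at any density. They raise the order of independence inductively, by a method from coding theory. The principle of repairing a nearly $k$-wise independent law by mixing in compensating laws appears in Alon, Goldreich and Mansour \cite{AGM03}. Other failures of limit theorems under $k$-wise independence are given in \cite{BKR06,BP09}.

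The main new ingredient is Lemma \ref{hide}. It makes a street invisible to all marginals of a given order, at a polynomial cost in width, while keeping the surroundings of the street sparse.

\section{Construction of a random environment}\label{sec:constr}

\subsection{Notation}

We write $u=(\bar u,u_d)$ with $\bar u\in\Z^{d-1}$. The direction $e_1$ is called \emph{east} and the direction $e_d$ is called \emph{up}. The cube of radius $r$ about $u$ is $\Lambda(u,r):=\{u'\in\Z^d:|u'-u|\le r\}$.

The set of \emph{symbols} is $\cA:=\{0\}\cup\{+,-\}^2$, and $0$ is the \emph{blank}. A symbol $a=(a',a'')$ will ask for a drift with $\sgn b_1=a'$ and $\sgn b_d=a''$. We put $-a:=(-a',-a'')$ and $-0:=0$.

Let $w\ge2$ be an integer. For half-integers $s$ with $|s|<2w$, define
\[
 \chi_w(s):=\begin{cases}
 (+,+)&\text{if }-2w<s<-w,\\
 (+,-)&\text{if }-w<s<0,\\
 (-,+)&\text{if }0<s<w,\\
 (-,-)&\text{if }w<s<2w.
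 \end{cases}
\]
Note that $\chi_w(-s)=-\chi_w(s)$. The \emph{street} with lane width $w$ and \emph{axis} $\Gamma:\Z^{d-1}\to\Z+\frac12$ is the set $\{u:|u_d-\Gamma(\bar u)|<2w\}$. Its \emph{symbol} at $u$ is $\chi_w(u_d-\Gamma(\bar u))$. So the lower half of a street leads east and the upper half leads west, and each half pushes towards its own middle. For $d\ge3$ a street is a slab.

\subsection{Hidden streets}

Fix $w\ge2$ and put $p:=w^{-2d}$. Let $\pi$ be the law on $\cA$ that gives mass $p$ to each of the four non-blank symbols. Let $\pi^F$ be the product law on $\cA^F$, and let $\Sigma_H:=\Z^{d-1}\times\{0,\dots,H-1\}$.

\begin{dfn}
A \emph{hidden street of order $j\ge0$ and size $H$} is a random pair $(\zeta,\Gamma)$, consisting of a field $\zeta\in\cA^{\Sigma_H}$ and an axis $\Gamma$, with the following properties.
\begin{enumerate}[label=(H\arabic*)]
\item The street with axis $\Gamma$ lies in $\Sigma_H$, and $\zeta$ agrees on it with its symbols.
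\item $|\Gamma(y)-\Gamma(y')|\le j(1+|y-y'|/w)$ for all $y,y'$.
\item $\zeta|_F$ has law $\pi^F$ whenever $\#F\le j$.
\item If $Y,Y'\subset\Z^{d-1}$ and $\dist(Y,Y')>H$, then the restrictions of $\zeta$ to $\{\bar u\in Y\}$ and to $\{\bar u\in Y'\}$ are independent.
\item Call the non-blank sites outside the street the \emph{noise}. Every finite $F\subset\Sigma_H$ is contained in the noise with probability at most $(8p)^{\#F}$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{hide}
For every $j\ge0$ there is $\gamma(j)<\infty$, depending only on $j$ and $d$, such that for every $w\ge2$ there is a hidden street of order $j$ and size at most $w^{\gamma(j)}$.
\end{lem}

\begin{proof}
For $j=0$, take $H=4w$ and $\Gamma\equiv2w-\frac12$. Now let $(\zeta,\Gamma)$ have order $j$ and size $H$. Define the integers
\[
 D:=(j+1)H,\quad J:=(j+1)(2D+1)^{dj},\quad L:=2^dHJp^{-(j+1)},\quad\lambda:=dwL,\quad H':=6\lambda .
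\]
Since $H\ge4w$, the number $H'$ is bounded by a power of $H$ whose exponent depends only on $j$ and $d$. So it suffices to construct a hidden street of order $j+1$ and size $H'$. The random families introduced below are independent of each other and of $(\zeta,\Gamma)$.

\emph{Step 1: bending the strip.} Let $(V_z)_{z\in\Z^{d-1}}$ be i.i.d.\ uniform on $[0,L]$, and put
\[
 h(y):=\Big\lfloor\sum_zV_z\prod_{i=1}^{d-1}\big(1-|y_i/\lambda-z_i|\big)_+\Big\rfloor,\qquad y\in\Z^{d-1}.
\]
The sum is a multilinear interpolation, with partial derivatives bounded by $L/\lambda$. Hence $0\le h\le L$ and
\begin{equation}\label{hlip}
 |h(y)-h(y')|\le1+|y-y'|/w .
\end{equation}
One of the interpolation weights is at least $2^{1-d}$, so the sum has a density bounded by $2^{d-1}/L$. The bent strip $I:=\{u:0\le u_d-h(\bar u)<H\}\subset\Sigma_{H'}$ therefore satisfies
\begin{equation}\label{rho}
 P(u\in I)\le\rho:=\frac{2^{d-1}H}{L}=\frac{p^{j+1}}{2J}\qquad\text{for every }u .
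\end{equation}
Define a field $\zeta^\circ$ on $\Sigma_{H'}$ as follows. On $I$, let $\zeta^\circ(u):=\zeta(\bar u,u_d-h(\bar u))$. Outside $I$, use i.i.d.\ symbols with law $\pi$. Put $\Gamma':=\Gamma+h$.

\emph{Step 2: the discrepancy at order $j+1$.} For $F\subset\Sigma_{H'}$ with $\#F=j+1$, let $\Delta_F$ be the law of $\zeta^\circ|_F$ minus $\pi^F$. Given $h$, any $j$ values of $\zeta^\circ$ are independent with law $\pi$. So all marginals of the signed measure $\Delta_F$ on proper subsets of $F$ vanish, and so does its total mass.

Given $h$, the law of $\zeta^\circ|_F$ is $\pi^F$ unless $F\subset I$. By \eqref{rho}, every atom of $\Delta_F$ thus has modulus at most $\rho$.

The conditional law is also $\pi^F$ if the projection of $F$ to $\Z^{d-1}$ has diameter greater than $jH$. Indeed, the projection then splits into two nonempty parts at distance greater than $H$, and (H4) and (H3) apply. If $F\subset I$ and the projection has diameter at most $jH$, then $F$ has diameter at most $D$, by \eqref{hlip}.

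Call $F\subset\Sigma_{H'}$ \emph{admissible} if it has $j+1$ elements and diameter at most $D$. We have shown that $\Delta_F=0$ unless $F$ is admissible.

\emph{Step 3: the correction.} Give the admissible sets i.i.d.\ uniform labels $U_F$. Call an admissible set $F$ \emph{active} if $F\cap I=\emptyset$ and its label exceeds the labels of all other admissible sets that meet $F$. Active sets are pairwise disjoint. At most $J$ admissible sets meet a given one, counting that set itself. Hence
\[
 q_F:=P(F\text{ is active})\ge\frac{1-(j+1)\rho}{J}\ge\frac1{2J}.
\]
Put
\[
 \nu_F:=\pi^F-\Delta_F/q_F .
\]
The atoms of $\Delta_F/q_F$ have modulus at most $2J\rho=p^{j+1}$, and the atoms of $\pi^F$ are at least $p^{j+1}$. So $\nu_F$ is a probability measure with $\nu_F\le2\pi^F$, and its proper marginals are those of $\pi^F$.

Take independent samples from the laws $\nu_F$, one for each admissible $F$. Let $\zeta'$ agree with these samples on the active sets, and with $\zeta^\circ$ elsewhere.

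\emph{Step 4: verification for $(\zeta',\Gamma')$.} Properties (H1) and (H2) follow from the construction and \eqref{hlip}.

For (H3) and (H5), condition on $h$ and the labels. Then $\Sigma_{H'}$ is partitioned into $I$, the active sets and single sites, and the restrictions of $\zeta'$ to these pieces are independent.

Let $\#F=j+1$. If $F$ is not active, it meets each active set in a proper subset of that set. So $\zeta'|_F$ and $\zeta^\circ|_F$ have the same conditional law. If $F$ is active, their conditional laws are $\nu_F$ and $\pi^F$ respectively. For admissible $F$, the unconditional law of $\zeta'|_F$ is therefore
\[
 \pi^F+\Delta_F+q_F(\nu_F-\pi^F)=\pi^F .
\]
For all other $F$ it is $\pi^F+\Delta_F=\pi^F$. This proves (H3).

A set of $n\ge1$ sites within one piece is contained in the noise with conditional probability at most $(8p)^n$. In $I$ this is the induction hypothesis. In the other pieces the probability is at most $2(4p)^n$. Multiplying over the pieces gives (H5).

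Finally, $\zeta'(u)$ is determined by the following variables:
\begin{itemize}
\item the column of $\zeta$ over $\bar u$, and the i.i.d.\ symbol at $u$;
\item the $V_z$ with $|\lambda z-\bar u|\le D+\lambda$;
\item the labels and samples of the admissible sets contained in $\Lambda(u,2D)$.
\end{itemize}
Since $H'\ge\max\{H,4D,2D+2\lambda\}$, property (H4) follows.
\end{proof}

\subsection{The layers}

\subsubsection*{Parameters}

For a \emph{level} $m\in\N$, put
\[
 w_m:=2^{m^2},\quad p_m:=w_m^{-2d},\quad H_m:=2^{m^{5/2}},\quad N_m:=2^{m^3},\quad R_m:=2^mN_{m+1},\quad M_m:=2^mR_m .
\]
We shall use without comment that, for each fixed $C>1$ and as $m\to\infty$,
\[
 C^m=w_m^{o(1)},\qquad w_{m+1}^C=o(H_m),\qquad H_{m+2}^C=o(N_m),\qquad C^mN_m=o(N_{m+1}).
\]
We may assume that $\gamma$ is increasing and that $\gamma(j)\ge j$. Let $k_m$ be the largest $j$ with $\gamma(j)\le\sqrt m$. Then $k_m\le m$ and $k_m\uparrow\infty$. By Lemma \ref{hide}, there is a hidden street with lane width $w_m$, order $k_m$ and size at most $H_m$. We fix its law, and write $\pi_m$ for the corresponding $\pi$.

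Only levels $m\ge m_0$ are used. Here $m_0$ is so large that $k_{m_0}\ge k$ and $\sum_{m\ge m_0}2^{m+2}p_m\le\frac12$.

\subsubsection*{Plans}

A \emph{plan of level $m$} is generated as follows. Take independent copies of the hidden street, indexed by $i\in\Z$, and an independent \emph{offset} $O$, uniform on $\{0,\dots,N_m-1\}$. Transport the $i$-th copy, together with its strip, by the map
\[
 u\mapsto u+\big(iN_m+O+\lfloor u_1/m\rfloor\big)e_d .
\]
Then toss a fair coin. On heads, apply $u\mapsto-u$ to all sites and $a\mapsto-a$ to all symbols. This reflection turns the street with axis $\psi$ into the street with axis $y\mapsto-\psi(-y)$, and it preserves $\pi_m$.

A plan thus consists of disjoint strips, stacked vertically. Each strip is filled with symbols and contains one street. Consecutive axes differ by at most $2N_m$. By (H1) and (H2), every axis $\psi$ of a plan, or of a translate of a plan, satisfies
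\begin{equation}\label{axis}
 \Big|\psi(y')-\psi(y)-\frac{y_1'-y_1}m\Big|\le
 \begin{cases}2H_m&\text{for all }y,y',\\ 3m&\text{if }|y'-y|\le w_m.\end{cases}
\end{equation}

\subsubsection*{Patching plans together}

To each level $m\ge m_0$ and each $z\in\Z^d$ we attach a plan of level $m$, a uniform label $U_{m,z}\in[0,1]$, and a symbol $\iota_m(z)$ with law $\pi_m$. All of these are independent. Let $Z_m(u)$ be the site $z\in\Lambda(u,M_m)$ with the largest label $U_{m,z}$. The \emph{plan read at $u$} is the plan attached to $(m,Z_m(u))$, translated by $Z_m(u)$.

The \emph{layer} $\xi_m\in\cA^{\Z^d}$ is defined by
\[
 \xi_m(u):=\begin{cases}
 \text{the symbol at $u$ of the plan read at $u$}&\text{if $u$ lies in a strip of that plan},\\
 \iota_m(u)&\text{otherwise.}
 \end{cases}
\]
The \emph{noise of layer $m$} consists of the sites $u$ with $\xi_m(u)\ne0$ that lie in no street of the plan read at $u$.

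\begin{lem}\label{layer}
The layers are independent, and each has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Any $k_m$ values of $\xi_m$ at distinct sites are independent with law $\pi_m$.
\item The restrictions of $\xi_m$ to two sets at distance greater than $2M_m$ are independent.
\item $P(\xi_m(u)\ne\iota_m(u))\le H_m/N_m$.
\item A finite set $F$ lies in the noise of layer $m$ with probability at most $(8p_m)^{\#F}$.
\end{enumerate}
\end{lem}

\begin{proof}
Condition on the labels $U_{m,z}$, the offsets and the coins. This partitions $\Z^d$ into groups with independent contents. Each group either is read injectively from one hidden street, or is a single site read from $\iota_m$. So (a) and (d) follow from (H3) and (H5).

For (b), note that $\xi_m(u)$ depends only on the variables attached to sites in $\Lambda(u,M_m)$. For (c), the uniform offset makes the probability that a given site lies in a strip at most $H_m/N_m$.
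\end{proof}

\subsection{Transition probabilities}\label{sec:trans}

By \eqref{mu}, for each $a\in\{+,-\}^2$ the support of the law of $b$ under $\mu$ contains a vector $b^a$ with $\sgn b^a_1=a'$ and $\sgn b^a_d=a''$. Fix these four vectors, and fix $\beta>0$ with $|b^a_1|,|b^a_d|\ge2\beta$ for all $a$.

Let $\delta_m$ be the least $\delta\ge0$ such that $\mu(|b-b^a|\le\delta)\ge2^{-m}$ for all $a$. Then $\delta_m\downarrow0$. Let $\mu_m^a$ be $\mu$ conditioned on $|b-b^a|\le\delta_m$, so that $\mu_m^a\le2^m\mu$.

Since $\sum p_m<\infty$, almost surely only finitely many layers are non-blank at a site $u$. The probability that the highest of these is layer $m$, with a given symbol $a$, is
\[
 \tilde p_m:=p_m\prod_{n>m}(1-4p_n).
\]
The probability that all layers are blank at $u$ is $\tilde p_0:=1-4\sum_{m\ge m_0}\tilde p_m>0$. By the choice of $m_0$,
\[
 \mu_0:=\frac1{\tilde p_0}\Big(\mu-\sum_{m\ge m_0}\sum_a\tilde p_m\mu_m^a\Big)
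\]
is a probability measure.

\begin{dfn}\label{env}
Let $(W_u)_{u\in\Z^d}$ be i.i.d.\ uniform variables, independent of everything above. If the highest non-blank layer at $u$ is $m$ and $\xi_m(u)=a$, use $W_u$ to sample $\omega_u$ from $\mu_m^a$. If all layers are blank at $u$, use $W_u$ to sample $\omega_u$ from $\mu_0$. The same sampling maps are used at all sites.
\end{dfn}

Thus $\omega_u$ has law $\mu$, and it is a fixed function of $(\xi_m(u))_{m\ge m_0}$ and $W_u$.

The two velocities are defined as follows. The vector $v_+$ is the point of the segment $[b^{(+,+)},b^{(+,-)}]$ whose last coordinate vanishes. The vector $v_-$ is the corresponding point of $[b^{(-,+)},b^{(-,-)}]$. In particular, $v_-\cdot e_1<0<v_+\cdot e_1$.

\section{Properties of the layers and of the environment}\label{sec:prop}

\subsection{Heuristics}

Streets of level $m$ have slope about $1/m$ and spacing about $N_m$. A walk that follows one of them eastwards rises faster than the streets of level $m+1$, and eventually meets one of those from below. It arrives in the lower half, which again leads east. A westbound walk meets the next street from above, and again keeps its direction. Each leg takes time $2^{O(m^3)}$, whereas leaving a lane has probability exponentially small in a power of $w_m=2^{m^2}$. There is therefore room for the polynomial cost in Lemma \ref{hide}, even with $k_m\to\infty$.

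The price of hiding the higher levels is that their noise damages the streets of lower level. We show next that this damage is sparse.

\subsection{The streets near the origin}

Put $\Lambda_m:=\Lambda(0,R_m)$, and let $\cD_m$ be the union of the noises of all layers $n>m$.

\begin{lem}\label{good}
$P$-a.s., the following hold for all large $m$.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item The same plan of level $m$ is read at all sites of $\Lambda_m$.
\item Every axis $\psi$ of this plan satisfies $|\psi(0)|\ge2^{-m}N_m$.
\item For every $u\in\Lambda_m$, the cube $\Lambda(u,w_m)$ contains fewer than $2m$ sites of $\cD_m$.
\end{enumerate}
\end{lem}

\begin{proof}
We show that the failure probabilities are summable in $m$.

Property (G1) holds if the largest label in $\Lambda(0,M_m+R_m)$ lies in $\Lambda(0,M_m-R_m)$. This fails with probability at most $2dR_m/M_m=2d\,2^{-m}$.

For (G2), consider the plan read at the origin. Its hidden streets are identically distributed and its offset is uniform. So the expected number of its axes with $\psi(0)$ equal to a given half-integer is $1/N_m$. Hence (G2) fails for this plan with probability at most $2\cdot2^{-m}$.

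For (G3), let $F$ be finite. Sum over all ways of assigning a layer $n>m$ to each site of $F$. Lemma \ref{layer}(d) gives
\[
 P(F\subset\cD_m)\le\Big(8\sum_{n>m}p_n\Big)^{\#F}\le p_m^{\#F}.
\]
So (G3) fails with probability at most
\[
 (3R_m)^d\big((3w_m)^dp_m\big)^{2m}=2^{-dm^3+O(m^2)}.\qedhere
\]
\end{proof}

For the rest of this subsection and throughout Section \ref{sec:walk}, we fix a realization as in Lemma \ref{good}, with $\omega_u(e)\ge\kappa$ for all $u$ and $e$. All statements are made for sufficiently large $m$; in particular $\delta_m\le\beta$. The letter $C$ denotes constants that do not depend on $m$.

The streets and axes \emph{of level $m$} are those of the plan in (G1). Definition \ref{env} gives:
\begin{enumerate}[label=(G\arabic*),start=4]
\item Let $u\in\Lambda_m\setminus\cD_m$ lie in a street of level at least $m$. Let $a$ be the symbol at $u$ of the street of highest level containing $u$. Then $|b(\omega_u)-b^a|\le\delta_m$.
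\end{enumerate}

Call an axis $\psi$ of level $m$ \emph{near} if $|\psi(0)|\le2N_m$. Let $\psi^*$ be the lowest axis of level $m+1$ with $\psi^*(0)>0$. Then
\[
 2^{-m-1}N_{m+1}\le\psi^*(0)\le2N_{m+1},
\]
so $\psi^*$ is near. Given a near axis $\psi$ of level $m$, write $w:=w_m$, $w^*:=w_{m+1}$ and
\[
 f(u):=u_d-\psi(\bar u)+w,\qquad f^*(u):=u_d-\psi^*(\bar u)+w^*,\qquad g:=f-f^* .
\]
The eastbound halves of the two streets are $\{|f|<w\}$ and $\{|f^*|<w^*\}$, and $g$ is the vertical gap between their middles. The values of $f$ and $f^*$ are half-integers.

By \eqref{axis}, for all $u$,
\begin{equation}\label{gap}
 \Big|g(u)-\psi^*(0)+\frac{u_1}{m(m+1)}\Big|\le3N_m .
\end{equation}
In particular,
\begin{equation}\label{gap2}
 g\ge2^{-m-2}N_{m+1}\ \text{ on }\Lambda_{m-1},\qquad g\le3N_{m+1}\ \text{ on }\{u_1\ge-2R_{m-1}\}.
\end{equation}
For $|u'-u|\le w$, \eqref{axis} also gives
\begin{align}
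 \big|F(u')-F(u)-(u'_d-u_d)\big|&\le\frac{|u'-u|}m+3(m+1),\qquad F\in\{f,f^*\},\label{locf}\\
 \Big|g(u')-g(u)+\frac{u_1'-u_1}{m(m+1)}\Big|&\le6(m+1).\label{locg}
\end{align}

The \emph{road} $\cR$ is the set of $u\in\Lambda_m$ with $u_1\ge-2R_{m-1}$ such that
\[
 f(u)>-w,\qquad f^*(u)<w^*,\qquad\text{and}\qquad\big(f(u)<w\ \text{ or }\ f^*(u)>-w^*\big).
\]

\begin{lem}\label{road}
\begin{enumerate}[label=\textup{(\alph*)}]
\item No street of level $n\ge m+2$ meets $\Lambda_m$.
\item Let $u\in\cR\setminus\cD_m$. Put $a:=(+,-\sgn f^*(u))$ if $f^*(u)>-w^*$, and $a:=(+,-\sgn f(u))$ otherwise. Then $|b(\omega_u)-b^a|\le\delta_m$. In particular, $b_1(\omega_u)\ge\beta$ and $a''b_d(\omega_u)\ge\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\phi$ be an axis of level $n\ge m+2$, and let $|y|\le R_m$. By (G2) and \eqref{axis},
\[
 |\phi(y)|\ge2^{-n}N_n-R_m-2H_n>R_m+2w_n,
\]
because $R_m\le2^{n-2}N_{n-1}$.

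(b) If $f^*(u)>-w^*$, then $u$ lies in the eastbound half of the street with axis $\psi^*$. The claim follows from (a) and (G4).

Otherwise $|f(u)|<w$, and $u$ lies below the street with axis $\psi^*$. Any lower axis $\phi$ of level $m+1$ has $\phi(0)\le-2^{-m-1}N_{m+1}$. By \eqref{axis},
\[
 u_d-\phi(\bar u)\ge2^{-m-1}N_{m+1}+\frac{u_1}{m(m+1)}-3N_m>2w^* .
\]
So $u$ lies in no street of level $m+1$, and (a) and (G4) apply again.
\end{proof}

\begin{dfn}
Put $E_m:=w_m^{2/3}$. A site $x$ is an \emph{entrance of level $m$} if $|x|\le R_m/2$, $x_1\ge-R_{m-1}$, and for some near axis of level $m$ we have $|f(x)|\le E_m$ and $g(x)>0$.
\end{dfn}

By \eqref{gap2}, every $x\in\Lambda_{m-1}$ with $|f(x)|\le E_m$ for some near axis is an entrance of level $m$. In particular, entrances exist.

\subsection{Stationarity}\label{sec:stat}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Collect the plans, the labels $U_{m,z}$, the symbols $\iota_m(z)$ and the variable $W_z$ attached to a site $z$. These collections are i.i.d.\ in $z$. The rules that produce the layers and $\omega$ from them commute with translations.
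\end{proof}

\subsection{Independence and mixing}\label{sec:mix}

\begin{proof}[Proof of Theorem \ref{main}(ii)--(iv)]
Recall that $\omega_u$ is a function of $(\xi_m(u))_m$ and $W_u$, and that the layers and the family $(W_u)$ are independent of one another. Since $k_m\ge k$ for all $m\ge m_0$, Lemma \ref{layer}(a) gives (ii).

For (iii), choose $m\ge m_0$ with $k_m\ge n$, and put $r(n):=2M_m$. Let $\#A+\#B\le n$ and $\dist(A,B)>r(n)$. Then $\xi_l|_A$ and $\xi_l|_B$ are independent for every level $l$. For $l\le m$ this is Lemma \ref{layer}(b), and for $l>m$ it is Lemma \ref{layer}(a). Hence $\omega|_A$ and $\omega|_B$ are independent.

For (iv), we may assume that $\dist(A,B)>2M_{m_0}$. Choose $m$ with $2M_m<\dist(A,B)\le2M_{m+1}$. Let $\tilde\omega$ be the environment obtained by replacing $\xi_l$ with $\iota_l$ for all $l>m$.

For $l\le m$, the restrictions $\xi_l|_A$ and $\xi_l|_B$ are independent. For $l>m$, the restriction $\xi_l|_B$ does not involve $\iota_l|_A$. So $\tilde\omega|_A$ is independent of $\omega|_B$. By Lemma \ref{layer}(c), the covariance in (iv) has modulus at most
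\[
 4P(\omega|_A\ne\tilde\omega|_A)\le4\,\#A\sum_{l>m}\frac{H_l}{N_l}=\#A\cdot2^{-(1+o(1))m^3}.
\]
Since $\dist(A,B)\le2M_{m+1}=2^{(1+o(1))m^3}$, this proves (iv).
\end{proof}

\section{Properties of the random walk}\label{sec:walk}

\subsection{The main estimate and the idea of its proof}

\begin{thm}\label{capture}
For all large $m$ and every entrance $x$ of level $m$,
\[
 P_x^\omega(X_t/t\to v_+)\ge\tfrac12 .
\]
\end{thm}

We cut time into windows that are somewhat shorter than the lane width. In each window, with overwhelming probability, the walk stays close to the sum of its drifts and spends little time on noise. On this event a deterministic argument leads it from an entrance of level $m$ to an entrance of level $m+1$.

\subsection{Definitions and lemmata}

We use Azuma's inequality in the following form. If $(Y_s)$ is a martingale with $Y_0=0$ and increments bounded by $2$, then $\max_{s\le t}Y_s\ge y$ has probability at most $e^{-y^2/(8t)}$ for $y>0$.

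For a finite set $V$, let $\tau_V$ be the first time at which the walk is outside $V$.

\begin{lem}\label{compare}
Let $\omega$ and $\omega'$ have all transition probabilities at least $\kappa$, and suppose they differ at no more than $K$ sites of the finite set $V$. Then, for every $z$ and $B$,
\[
 P_z^\omega(X_{\tau_V}\in B)\ge\kappa^{2K}P_z^{\omega'}(X_{\tau_V}\in B).
\]
\end{lem}

\begin{proof}
We may assume $z\in V$. We use the forest formula for exit distributions \cite[Chapter 6, Lemma 3.3]{FW12}. Consider all ways of drawing an arrow $u\to u+\eta_u$ from each $u\in V$ to a neighbour, such that no directed cycle is formed. Give such a choice the weight $\prod_{u\in V}\omega_u(\eta_u)$. The formula states that $P_z^\omega(X_{\tau_V}\in B)$ is the total weight of the choices whose arrows lead from $z$ to a site of $B\setminus V$, divided by the total weight of all choices. Passing from $\omega'$ to $\omega$ multiplies each weight by a factor in $[\kappa^K,\kappa^{-K}]$.
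\end{proof}

Fix a large $m$ and a near axis of level $m$. Put $T:=w/16$ and $E:=E_m$.

\begin{dfn}
A site $u$ is \emph{safe} if $\Lambda(u,T)\subset\cR$. A time $t$ is \emph{regular} if
\[
 \max_{s\le T}\Big|X_{t+s}-X_t-\sum_{i=t}^{t+s-1}b(\omega_{X_i})\Big|\le E
 \quad\text{and}\quad
 \#\{i\in[t,t+T):X_i\in\cD_m\}\le E .
\]
\end{dfn}

Let $t$ be regular, $s\le T$ and $e\in\{\pm e_1,\dots,\pm e_d\}$. Suppose that $b(\omega_{X_i})\cdot e\ge\beta$ for all $i\in[t,t+s)$ with $X_i\notin\cD_m$. Then the definition gives
\begin{equation}\label{push}
 (X_{t+s}-X_t)\cdot e\ge\beta s-3E .
\end{equation}

\begin{lem}\label{regular}
If $u$ is safe, then $P_u^\omega(\text{time $0$ is not regular})\le\exp(-w^{1/4})$.
\end{lem}

\begin{proof}
By Azuma's inequality, the first condition fails with probability at most $2d\exp(-2w^{1/3})$.

For the second condition, put $V:=\Lambda(u,T)$. The walk stays in $V$ up to time $T$. By (G3), $V$ contains at most $2m$ sites of $\cD_m$. Replace the kernels at these sites by a kernel with entries at least $\kappa$ and $b_1\ge\beta$, and call the result $\omega'$. By Lemma \ref{road}(b), $b_1(\omega'_z)\ge\beta$ for all $z\in V$. Azuma's inequality gives
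\[
 P_z^{\omega'}(X_s=z,\ s<\tau_V)\le e^{-\beta^2s/8},\qquad z\in V .
\]
Hence the walk in $\omega'$ started at $z$ leaves $V$ before returning to $z$ with probability at least $1/C_0$, where $C_0:=\sum_{s\ge0}e^{-\beta^2s/8}$.

Decompose according to the first step, and apply Lemma \ref{compare} to $V\setminus\{z\}$. This shows that the same event has probability at least $\kappa^{4m+1}/C_0$ in $\omega$.

If the second condition fails, some $z\in V\cap\cD_m$ is visited more than $E/(2m)$ times before $\tau_V$. This has probability at most
\[
 2m\big(1-\kappa^{4m+1}/C_0\big)^{\lfloor E/(2m)\rfloor}\le\exp(-w^{1/2}),
\]
since $m$ and $\kappa^{-4m}$ are $w^{o(1)}$.
\end{proof}

\begin{lem}\label{leg}
Let $x$ be an entrance of level $m$, with associated functions $f,f^*,g$. Put $\tau:=\inf\{t:g(X_t)\le0\}$. With $P_x^\omega$-probability at least $1-2^{-m}$, all of the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
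\item $\tau<\infty$, and $X_\tau$ is an entrance of level $m+1$ that lies in $\Lambda_m$.
\item If $x\in\Lambda_{m-1}$, then $\tau\ge N_m$.
\item $|X_t-x-tv_+|\le C\big((\delta_m+\tfrac1m)t+H_{m+1}\big)$ for all $t\le\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the event that every time $t\le R_m$ at which $X_t$ is safe is regular. By Lemma \ref{regular} and the Markov property, its probability is at least
\[
 1-(R_m+1)\exp(-w^{1/4})\ge1-2^{-m}.
\]
We work on this event; the rest of the argument is deterministic. Put
\[
 \vartheta:=\inf\{t:g(X_t)\le w^*+w/2\}\le\tau .
\]
We prove by induction that every time $n<\tau$ is regular and has $X_n$ safe. So let $n\le\tau$, and suppose this is known for all times before $n$.

\emph{Step 1: horizontal progress.} Let $t<n$ and $s\le T$. Lemma \ref{road}(b) and \eqref{push} give $(X_{t+s}-X_t)\cdot e_1\ge\beta s-3E$. By \eqref{locg}, it follows that
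\[
 g(X_{t+s})-g(X_t)\le E-\frac{\beta s}{2m^2}.
\]
For large $m$ we have $3E\le\beta T/(4m^2)$. Concatenating windows therefore gives, for $0\le s\le t\le n$,
\begin{equation}\label{progress}
 X_t\cdot e_1\ge x_1-3E,\qquad
 g(X_t)\le g(X_s)+E-\Big\lfloor\frac{t-s}T\Big\rfloor\frac{\beta T}{4m^2}.
\end{equation}

\emph{Step 2: vertical confinement.} We claim that, for $t\le n$,
\begin{equation}\label{confine}
 -f(X_t)\le5E,\qquad f^*(X_t)\le5E,\qquad\text{and}\qquad f(X_t)\le5E\ \text{ if }t\le\vartheta .
\end{equation}
Let $F$ be one of $-f$, $f^*$ and $f$. Put $e:=e_d$ in the first case, and $e:=-e_d$ in the other two. In each case $F(x)\le E$.

Suppose that $i<n$, $X_i\notin\cD_m$ and $0<F(X_i)\le5E$. If $F=f$, suppose also that $i<\vartheta$. Then $b(\omega_{X_i})\cdot e\ge\beta$. This follows from Lemma \ref{road}(b) in each of the three cases:
\begin{itemize}
\item If $F=-f$, then $g(X_i)>0$ implies that both $f(X_i)$ and $f^*(X_i)$ are negative.
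\item If $F=f^*$, then $f^*(X_i)>0$.
\item If $F=f$, then $f(X_i)>0$ and $f^*(X_i)<5E-w^*-w/2<-w^*$.
\end{itemize}

Now let $t$ be the first time at which the bound for $F$ in \eqref{confine} fails. Let $s<t$ be the last earlier time with $F(X_s)\le E$. By \eqref{locf}, one step changes $F$ by less than $E$. Hence $0<F(X_i)\le5E$ for $s\le i<t$. With $r:=\min\{t-s,T\}$, the estimates \eqref{push} and \eqref{locf} give
\[
 F(X_{s+r})\le E-\beta r+3E+\frac rm+3(m+1)\le5E-\frac{\beta r}2 .
\]
If $r=t-s$, this contradicts $F(X_t)>5E$. If $r=T<t-s$, it contradicts $F(X_{s+T})>0$. This proves \eqref{confine}.

\emph{Step 3: closing the induction.} Suppose $n<\tau$, so that $g(X_n)>0$. Since $g(x)\le3N_{m+1}$, \eqref{progress} forces $n<m^3N_{m+1}$.

Let $u\in\Lambda(X_n,T)$. Then
\[
 |u|\le R_m/2+m^3N_{m+1}+T\le R_m,\qquad u_1\ge-R_{m-1}-3E-T\ge-2R_{m-1}.
\]
Between $X_n$ and $u$, the functions $f$ and $f^*$ change by at most $2T$, and $g$ changes by at most $T$. As $5E\le T$, \eqref{confine} gives
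\[
 f(u)\ge-3T>-w,\qquad f^*(u)\le3T<w^* .
\]
If $n\le\vartheta$, then also $f(u)\le3T<w$. If $n>\vartheta$, then \eqref{progress} gives
\[
 f(u)-f^*(u)=g(u)\le w^*+w/2+E+T<w^*+w,
\]
so that $f(u)<w$ or $f^*(u)>-w^*$. In both cases $u\in\cR$. Thus $X_n$ is safe, and since $n\le R_m$, the time $n$ is regular.

This completes the induction. It follows that $\tau\le m^3N_{m+1}$, and that \eqref{progress} and \eqref{confine} hold up to time $\tau$.

\emph{Step 4: conclusions.} We have $X_\tau\in\Lambda_m$. Since $g(X_\tau)\le0$, we also have $f^*(X_\tau)\ge f(X_\tau)\ge-5E$. So $|f^*(X_\tau)|\le5E_m\le E_{m+1}$. As $\psi^*$ is a near axis of level $m+1$, this proves (a).

By \eqref{gap}, $g(x)\le g(x)-g(X_\tau)\le\tau+6N_m$. Together with \eqref{gap2}, this proves (b).

For (c), let $t\le\tau$. Split $[0,t)$ into at most $t/T+1$ windows of length at most $T$, each starting at a regular time. Lemma \ref{road}(b) provides $t_+,t_-\ge0$ with $t_++t_-=t$ and
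\begin{equation}\label{sumdrift}
 \big|X_t-x-t_+b^{(+,+)}-t_-b^{(+,-)}\big|\le\delta_mt+3E(t/T+1)\le(\delta_m+\tfrac1m)t+3E .
\end{equation}
By \eqref{confine} and \eqref{progress}, $|f(X_t)|\le2w^*$. So \eqref{axis} gives
\begin{equation}\label{vertical}
 |(X_t-x)\cdot e_d|\le t/m+CH_{m+1}.
\end{equation}
The vector $t_+b^{(+,+)}+t_-b^{(+,-)}-tv_+$ is a multiple of $b^{(+,+)}-b^{(+,-)}$. Its norm is therefore at most $1/(2\beta)$ times the modulus of its last coordinate. Since $v_+\cdot e_d=0$, that coordinate is bounded by the sum of the right-hand sides of \eqref{sumdrift} and \eqref{vertical}. Combining this with \eqref{sumdrift} proves (c).
\end{proof}

\subsection{Proof of the theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{capture}]
Apply Lemma \ref{leg} at the levels $m,m+1,\dots$ in turn, using the strong Markov property. With probability at least $1-\sum_{j\ge m}2^{-j}\ge\frac12$, its conclusions hold on every leg. On this event each leg is finite, and for $j>m$ the leg of level $j$ lasts at least $N_j$ steps.

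Let the time $t$ fall in the leg of level $n\ge m+2$, so that $t\ge N_{n-1}$. Let $t_j$ be the time spent in the leg of level $j$ up to time $t$. Then
\[
 |X_t-x-tv_+|\le C\sum_{j=m}^n\big(\delta_j+\tfrac1j\big)t_j+CnH_{n+1}.
\]
The sum is $o(t)$, because $\delta_j+\frac1j\to0$ and $\sum_jt_j=t$. The last term is $o(N_{n-1})$, and hence also $o(t)$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{main}(v)]
By ellipticity, the walk from $0$ reaches a given entrance with positive probability. Theorem \ref{capture} then gives $P_0^\omega(X_t/t\to v_+)>0$.

For $v_-$, consider the reflected environment $\hat\omega_u(e):=\omega_{-u}(-e)$. Equip it with the axes $y\mapsto-\psi(-y)$, the sets $-\cD_m$, and the vectors $\hat b^a:=-b^{-a}$. The proof of Theorem \ref{capture} used only ellipticity, the disjointness and spacing of the streets of each level, \eqref{axis}, and (G2)--(G4). All of these hold for the reflected data, and the reflected counterpart of $v_+$ is $-v_-$.

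Call $x$ a \emph{westbound entrance} if $-x$ is an entrance for the reflected data. From such a site, $P_x^\omega(X_t/t\to v_-)\ge\frac12$. Hence $P_0^\omega(X_t/t\to v_-)>0$.
\end{proof}

\subsection{The planar case}\label{sec:plane}

Let $d=2$, and let $\Omega_0$ be the event that $X_t/t$ converges to $v_+$ or to $v_-$. We enclose the origin by a contour from each site of which $\Omega_0$ has probability at least $1/4$. The contour has to cross some streets, so we first consider a walk that starts between the two directions of traffic.

\begin{lem}\label{median}
Let $\psi$ be a near axis of level $m$, and put $\sigma(u):=u_2-\psi(u_1)$. If $|x|\le3N_m$ and $|\sigma(x)|\le w+E$, then $P_x^\omega(\Omega_0)\ge\frac14$.
\end{lem}

\begin{proof}
Let $\cB:=\{|\sigma|<w\}$. A site $u\in\Lambda_{m-1}$ with $w<|\sigma(u)|\le w+E$ is an entrance or a westbound entrance of level $m$. One step changes $\sigma$ by less than $E$. So it suffices to show that, for $x\in\cB$, with probability at least $\frac12$ the walk leaves $\cB$ at a site of $\Lambda(0,4N_m)$.

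Let $z\in\cB\cap\Lambda(0,4N_m)$. Put $n:=\lceil8w/\beta\rceil$ and $V:=\cB\cap\Lambda(z,n)$. We claim that
\begin{equation}\label{attempt}
 P_z^\omega(X_{\tau_V}\notin\cB)\ge\kappa^{Cm}.
\end{equation}
Since $V\subset\Lambda_{m-1}$, Lemma \ref{road}(a) shows that no street of level above $m$ meets $V$. By (G4), on $V\setminus\cD_m$ we have
\[
 \sgn(\sigma(u))\,b_2(\omega_u)\ge\beta .
\]
By (G3), $V$ contains at most $Cm$ sites of $\cD_m$. So by Lemma \ref{compare}, in proving \eqref{attempt} we may assume that this drift bound holds on all of $V$. We treat $\sigma(z)>0$; the other sign is symmetric.

By \eqref{axis}, there is an integer constant $C_1$ such that the affine function
\[
 l(u):=\sigma(z)+u_2-z_2-\frac{u_1-z_1}m
\]
satisfies $|l-\sigma|\le C_1m$ on $\Lambda(z,n)$. With probability at least $\kappa^j$, where $j:=(C_1+1)m$, the first $j$ steps go up. If the walk leaves $\cB$ during these steps, we are done. Otherwise $l(X_j)>j$.

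Let $Y_t$ be the martingale part of $l(X_{j+t})-l(X_j)$. By Azuma's inequality, the probability that $Y_t\le-m-\beta t/4$ for some $t$ is at most
\[
 \sum_{t\ge1}e^{-\beta m/16-\beta^2t/128}\le\tfrac12 .
\]
At sites of $V$ with $\sigma>0$, the drift of $l$ is at least $\beta-1/m\ge\beta/2$. Outside the exceptional event, induction on $t$ therefore gives
\[
 l(X_{j+t})>C_1m+\beta t/4,\qquad\text{hence}\qquad\sigma(X_{j+t})>\beta t/4,
\]
as long as the walk has not left $V$. So it leaves $V$ by time $j+\lceil4w/\beta\rceil<n$. At that time it is still in $\Lambda(z,n)$, so it has left $\cB$. This proves \eqref{attempt}.

Now start from $x$, and apply \eqref{attempt} up to $w$ times, each time from the previous exit point. The total displacement is at most $w(n+1)\le N_m$. The probability that all attempts fail is at most $(1-\kappa^{Cm})^w\le\frac12$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{main}(v)]
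Let $\psi^-,\psi^+$ be the consecutive axes of level $m$ with $\psi^-(0)<0<\psi^+(0)$. Both are near. Let $\phi^-$ and $\phi^+=\psi^*$ be the corresponding axes of level $m+1$. Let $\Pi_m$ be the set of sites $u$ satisfying
\begin{align*}
 \psi^-(u_1)-w&<u_2<\min\{\psi^+(u_1)-w,\ \phi^+(u_1)-w^*\}&&\text{if }u_1\ge0,\\
 \max\{\psi^-(u_1)+w,\ \phi^-(u_1)+w^*\}&<u_2<\psi^+(u_1)+w&&\text{if }u_1<0 .
\end{align*}
By \eqref{gap} and its mirror image, $|u_1|\le3m(m+1)N_{m+1}$ on $\Pi_m$. Together with \eqref{axis}, this gives $\Pi_m\subset\Lambda(0,R_m/2)$. By (G2) and \eqref{axis}, every fixed site belongs to $\Pi_m$ for all large $m$.

Let $u\in\Pi_m$ have a neighbour $u'\notin\Pi_m$. We show that $P_u^\omega(\Omega_0)\ge\frac14$.

Suppose first that $u_1,u_1'\ge0$. Then $u$ is within vertical distance $E$ of one of the three curves $\psi^--w$, $\psi^+-w$ and $\phi^+-w^*$. If it is within distance $E$ of the third curve, then $u$ is an entrance of level $m+1$. If not, it is within distance $E$ of one of the first two. The inequalities defining $\Pi_m$ then force that curve to lie below the third one in the column of $u$. This means $g(u)>0$, so $u$ is an entrance of level $m$. In both cases Theorem \ref{capture} applies.

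If $u_1,u_1'<0$, the same argument shows that $u$ is a westbound entrance of level $m$ or $m+1$.

Finally, suppose that $\{u_1,u_1'\}=\{-1,0\}$. In these two columns the constraints involving $\phi^\pm$ are redundant. So $u_2=u_2'$ lies in exactly one of the intervals
\[
 \big(\psi^-(0)-w,\ \psi^+(0)-w\big),\qquad\big(\psi^-(-1)+w,\ \psi^+(-1)+w\big).
\]
It therefore lies between their lower endpoints or between their upper endpoints. Thus $|u|\le3N_m$, and $|u_2-\psi^\pm(u_1)|\le w+E$ for one of the two signs. Lemma \ref{median} applies.

The walk leaves every finite set almost surely. By the strong Markov property, $P_z^\omega(\Omega_0)\ge\frac14$ for all $z\in\Pi_m$, and hence for all $z\in\Z^2$. The event $\Omega_0$ is invariant under time shifts. So L\'evy's martingale convergence theorem gives $P_{X_t}^\omega(\Omega_0)\to\mathbf 1_{\Omega_0}$, $P_0^\omega$-a.s. It follows that $P_0^\omega(\Omega_0)=1$.
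\end{proof}

\begin{proof}[Proof of Corollary \ref{pert}]
Let $\mu$ be uniform on the four kernels $\varpi^a$, $a\in\{+,-\}^2$, given by
\[
 \varpi^a(\pm e_1):=\frac1{2d}\pm a'\varepsilon,\qquad
 \varpi^a(\pm e_d):=\frac1{2d}\pm a''\varepsilon,\qquad
 \varpi^a(\pm e_i):=\frac1{2d}\quad(1<i<d).
\]
Then \eqref{mu} holds and $b^a=2\varepsilon(a'e_1+a''e_d)$. So Theorem \ref{main} applies with $v_\pm=\pm2\varepsilon e_1$.

Here $\mu_m^a$ is the point mass at $\varpi^a$, and $\mu_0=\mu$. Because of the coin in each plan, the joint law of the layers is invariant under $u\mapsto-u$, $a\mapsto-a$. Hence $\hat\omega$ has the same law as $\omega$, and the two velocities have the same averaged probability. For $d=2$ these probabilities add up to one, so each equals $\frac12$.
\end{proof}

\end{document}
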